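\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tX}{\tilde{\mathbf{X}}}
\newcommand{\tl}{\tilde{\ell}}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}
\numberwithin{remark}{section}
\numberwithin{definition}{section}

\title{A short proof of the Maslov index formula for spectral counts on $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

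\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Howard's formula, which counts the
eigenvalues of a linear Hamiltonian system on $\R$ in an interval
$[\lambda_1,\lambda_2)$ by a difference of two Maslov indices. Every index
involved is an increment of one integer-valued function, and the formula
follows by evaluating that function. The original proof uses three conditions
that are missing from its hypotheses. We state them, show that the formula can
fail if any one is omitted, and verify that they are automatic for a class of
systems containing the three families to which the formula was applied.
\end{abstract}

\section{Introduction}\label{introduction}

Let $I\subset\R$ be an interval. For $\lambda\in I$, we study the system
\begin{equation}\label{hammy}
Jy'=\B(x;\lambda)y;\quad x\in\R,\quad y(x;\lambda)\in\C^{2n},
\qquad J=\begin{pmatrix}0_n&-I_n\\ I_n&0_n\end{pmatrix},
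\end{equation}
in the setting of Howard \cite{Ho2020}, whose notation we keep. The standing
assumption on the coefficients is as follows.

\medskip
{\bf (A)} For every $\lambda\in I$, the matrix $\B(x;\lambda)$ is self-adjoint
and has a partial derivative $\B_\lambda(x;\lambda)$ for a.e. $x$, and both
$\B(\cdot;\lambda)$ and $\B_\lambda(\cdot;\lambda)$ are locally integrable.
\medskip

Solutions are taken to be locally absolutely continuous. We write $d(\lambda)$
for the dimension of the space of solutions in $L^2(\R,\C^{2n})$, so that
$\lambda$ is an eigenvalue when $d(\lambda)>0$. The quantity to be computed is
\[
\mathcal{N}([\lambda_1,\lambda_2)):=\sum_{\lambda_1\le\lambda<\lambda_2}d(\lambda),
\qquad \lambda_1<\lambda_2,\quad [\lambda_1,\lambda_2]\subset I.
\]
Counts of this kind decide the spectral stability of many nonlinear waves.

\begin{definition}
A solution of (\ref{hammy}) lies left if it is square integrable on
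$(-\infty,0)$, and it lies right if it is square integrable on $(0,+\infty)$.
\end{definition}

\begin{definition}
A frame for a subspace is a matrix whose columns form a basis of it. An
$n$-dimensional subspace of $\C^{2n}$ with frame $\X$ is Lagrangian if
$\X^*J\X=0$. The set $\Lambda(n)$ of such subspaces is metrized by the distance
between orthogonal projections.
\end{definition}

The remaining hypotheses of \cite{Ho2020} are these.

\medskip
{\bf (B1)} For every $\lambda\in I$, the solutions that lie left form an
$n$-dimensional space, as do those that lie right. Bases for these spaces make
up the columns of $\X(x;\lambda)$ and $\tX(x;\lambda)$, respectively, and can be
chosen with $\X(x;\cdot),\tX(x;\cdot)\in\AC_{\loc}(I,\C^{2n\times n})$ for each
$x$. The column spaces $\ell(x;\lambda)$ and $\tl(x;\lambda)$ are continuous on
$\R\times I$.

\medskip
{\bf (B2)} For every $\lambda\in I$, the limits
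\[
\ell_\pm(\lambda):=\lim_{x\to\pm\infty}\ell(x;\lambda),\qquad
\tl_+(\lambda):=\lim_{x\to+\infty}\tl(x;\lambda)
\]
exist in $\Lambda(n)$, and $\ell_-(\lambda)\cap\tl_+(\lambda)=\{0\}$.

\medskip
{\bf (B3)} For some $c_0>0$, we have $\int_{-\infty}^c\X^*\B_\lambda\X\,dx>0$
whenever $c>c_0$ and $\lambda\in I$.
\medskip

Inequalities between matrices are meant in the sense of quadratic forms. In
\cite{Ho2020}, the limits in {\bf (B2)} are written for frames. A frame of
decaying solutions has to be rescaled before taking its limit, as is done in
Section 4 there, so we have stated them for subspaces.

Theorem 1.1 of \cite{Ho2020} asserts formula (\ref{formula}) below under
{\bf (A)} and {\bf (B1)}--{\bf (B3)} alone. \emph{Read literally, that assertion
is false}: Section \ref{example-section} contains $2\times2$ counterexamples.
The proof in \cite{Ho2020} relies on three further conditions, which we now
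make explicit.

\medskip
{\bf (C1)} For some $c_1$, we have $\ell(-c;\lambda)\cap\tl(c;\lambda)=\{0\}$
whenever $c>c_1$ and $\lambda\in[\lambda_1,\lambda_2]$.

\medskip
{\bf (C2)} For some $c_2$ and a.e. $\lambda\in[\lambda_1,\lambda_2]$, the
equations for $\X$ and $\tX$ may be differentiated in $\lambda$, and
\[
\lim_{x\to-\infty}\X^*J\partial_\lambda\X=0,\qquad
\lim_{x\to+\infty}\tX^*J\partial_\lambda\tX=0,\qquad
\int_c^{+\infty}\tX^*\B_\lambda\tX\,dx\ge0\quad(c>c_2).
\]

{\bf (C3)} For $j=1,2$, we have
$\dim(\ell_+(\lambda_j)\cap\tl_+(\lambda_j))=d(\lambda_j)$.

\begin{remark}
All three conditions are taken from Section 3 of \cite{Ho2020}. Condition
{\bf (C1)} is asserted there for the bottom shelf of the Maslov box. Condition
{\bf (C2)} is used for the top shelf, where the last integral is even taken to
be positive definite. Condition {\bf (C3)} is used in both cases of the argument
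for the side shelves. Thus we assume nothing that the original proof does not use.
\end{remark}

\begin{theorem}\label{main-theorem}
Under {\bf (A)}, {\bf (B1)}--{\bf (B3)}, and {\bf (C1)}--{\bf (C3)},
\begin{equation}\label{formula}
\begin{aligned}
\mathcal{N}([\lambda_1,\lambda_2))
&=-\mas(\ell(\cdot;\lambda_2),\tl_+(\lambda_2);(-\infty,+\infty])\\
&\quad+\mas(\ell(\cdot;\lambda_1),\tl_+(\lambda_1);(-\infty,+\infty]).
\end{aligned}
\end{equation}
\end{theorem}

As in \cite{Ho2020}, the indices are computed on the compactified line
$[-\infty,+\infty]$, and the open bracket records that there is no intersection
at $-\infty$. Either of $\lambda_1,\lambda_2$ may be an eigenvalue.

Two complementary results explain the role of the added conditions. Neither is
needed for the proof of Theorem \ref{main-theorem}.

\begin{theorem}\label{hyperbolic-theorem}
Suppose that {\bf (A)} and {\bf (B1)}--{\bf (B3)} hold, together with
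{\bf (H1)} and {\bf (H2)} from Section \ref{hyperbolic-section}. Then
{\bf (C1)}--{\bf (C3)} hold, and hence so does (\ref{formula}).
\end{theorem}

Assumptions {\bf (H1)} and {\bf (H2)} cover the Sturm-Liouville,
differential-algebraic, and fourth-order systems of \cite{Ho2020}. For these,
the theorem is therefore valid exactly as it was originally stated.

\begin{theorem}\label{example-theorem}
For each of {\bf (C1)}, {\bf (C2)}, {\bf (C3)}, there is a system with $n=1$ and
smooth coefficients that satisfies {\bf (A)}, {\bf (B1)}--{\bf (B3)}, and the
other two conditions, but for which (\ref{formula}) fails.
\end{theorem}

We close the introduction with an account of earlier work. The proof in
\cite{Ho2020} applies homotopy invariance to a truncated Maslov box and imports
a monotonicity lemma from \cite{HS2019}. Most of its effort then goes into
removing the truncation. This is done by following the eigenvalues of two nearby
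paths of unitary matrices, with a separate discussion when $\lambda_j$ is an
eigenvalue. (All our comments concern the text of November 2020. We have not
compared the hypotheses of later revisions.)

For systems with hyperbolic limits, related index theorems were obtained through
self-adjoint Fredholm operators by Chen and Hu \cite{CH2007}, Waterstraat
\cite{Wa2015}, and Hu and Portaluri \cite{HP2017}. In \cite{CH2007,HP2017}, the
index is that of the pair of moving spaces $\ell(-x)$ and $\tl(x)$. Closest to
our argument is Lemma 2.6 of Ou and Zhang \cite{OZ2026}, for Sturm-Liouville
operators. It passes from this pair to a fixed target by a homotopy with one side
on the diagonal $(\ell(x),\tl(x))$, after perturbing the operator so that the
diagonal pair is transversal.

We use the same diagonal, but need only that the intersection along it has
constant dimension. We also replace the homotopies by a single function
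$m(x,s;\lambda)$, attached to the pair $(\ell(x;\lambda),\tl(s;\lambda))$.
Removing the truncation then takes two lines, with no estimates, perturbations,
operator theory, or separation into cases. The tools themselves are classical.
The function $m$ is a version of the index of Leray \cite{Le1973}, written as in
Souriau's formula \cite{So1976}. The vanishing of the Maslov index for
intersections of constant dimension is the zero property of \cite{RS1993}. The
use of monotone eigenvalue angles to count eigenvalues goes back to Atkinson
\cite{At1964}. We prove what we need of these facts, so that nothing is imported
from \cite{Ho2020} or \cite{HS2019}.

Section \ref{maslov-section} contains one lemma on the Maslov index, and Section
\ref{main-section} the proof of Theorem \ref{main-theorem}. Sections
\ref{hyperbolic-section} and \ref{example-section} establish Theorems
\ref{hyperbolic-theorem} and \ref{example-theorem}.

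\section{The Maslov Index}\label{maslov-section}

Let $\ell\in\Lambda(n)$ have frame $\X=\binom{X}{Y}$, and set $Z_\pm:=X\pm iY$.
From $\X^*J\X=0$ we get $Z_\pm^*Z_\pm=\X^*\X>0$, so
\[
U(\ell):=Z_+Z_-^{-1}
\]
is unitary. The change of coordinates $\binom{p}{q}\mapsto(p-iq,p+iq)$ carries
$\ell$ to the graph of $U(\ell)$. Hence $U(\ell)$ depends only on $\ell$, and
does so continuously. For the same reason, the matrix
$W:=-U(\ell_1)U(\ell_2)^*$ of a pair of Lagrangian subspaces satisfies
\[
\dim\ker(W+I_n)=\dim(\ell_1\cap\ell_2).
\]

Now let $\ell_1,\ell_2:[a,b]\to\Lambda(n)$ be continuous. The eigenvalues of a
continuous matrix function of one real variable can be labeled continuously
\cite[Theorem II.5.2]{Ka1976}, so those of $W(t)$ can be written as
$e^{i\theta_1(t)},\dots,e^{i\theta_n(t)}$ with continuous real $\theta_k$. The
Maslov index is
\begin{equation}\label{maslov-def}
\mas(\ell_1,\ell_2;[a,b])
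=\sum_{k=1}^n\Big\lfloor\frac{\theta_k(t)+\pi}{2\pi}\Big\rfloor\,\Big|_{t=a}^{t=b}.
\end{equation}
This is the counting rule of \cite[Section 2]{Ho2020} written as a formula
(compare \cite{ESS2021}). A counterclockwise arrival at $-1$ contributes $+1$, a
clockwise departure from $-1$ contributes $-1$, and the other arrivals and
departures contribute nothing.

For a unitary matrix $W$, let $\tau(W)$ be the sum, with multiplicity, of the
arguments $\Arg w\in[-\pi,\pi)$ of its eigenvalues $w$.

\begin{lemma}\label{maslov-lemma}
Let $\ell_1,\ell_2:[a,b]\to\Lambda(n)$ be continuous.

(i) If $\varphi$ is any continuous real function with $e^{i\varphi}=\det W$, then
\[
\mas(\ell_1,\ell_2;[a,b])=\frac{\varphi(t)-\tau(W(t))}{2\pi}\,\Big|_{t=a}^{t=b}.
\]

(ii) If $\dim(\ell_1(t)\cap\ell_2(t))$ is constant, then
$\mas(\ell_1,\ell_2;[a,b])=0$.

(iii) If the paths have absolutely continuous frames with $\X_1^*J\X_1'>0$ and
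$\X_2^*J\X_2'\le0$ a.e., then
\[
\mas(\ell_1,\ell_2;[a,b])=-\sum_{a\le t<b}\dim(\ell_1(t)\cap\ell_2(t)).
\]
\end{lemma}

\begin{proof}
(i) We have $2\pi\lfloor(\theta+\pi)/2\pi\rfloor=\theta-\Arg e^{i\theta}$. Also,
$\varphi-\sum_k\theta_k$ is continuous with values in $2\pi\mathbb{Z}$, and so
is constant. This gives the formula, which shows in particular that
(\ref{maslov-def}) is independent of the labeling.

(ii) Near any $t_0$, the eigenvalues that differ from $-1$ at $t_0$ stay away
from $-1$. Since the multiplicity of $-1$ is constant, the others stay equal to
$-1$. Each term of (\ref{maslov-def}) is therefore locally constant in $t$.

(iii) Differentiating $U=Z_+Z_-^{-1}$ gives
\[
iU^*U'=i(Z_-^{-1})^*(Z_+^*Z_+'-Z_-^*Z_-')Z_-^{-1}
=2(Z_-^{-1})^*(\X^*J\X')Z_-^{-1}.
\]
With $U_j=U(\ell_j)$, it follows that
$iW^*W'=U_2(iU_1^*U_1'-iU_2^*U_2')U_2^*>0$ a.e.

Both sides of the claimed identity are additive under subdivision of $[a,b]$. We
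may thus assume that, for some $\gamma\in\R$, the matrix $V(t)=e^{-i\gamma}W(t)$
never has the eigenvalue $-1$. Its Cayley transform $H=2i(I_n+V)^{-1}-iI_n$ is
self-adjoint and absolutely continuous, and
\[
H'=-2(I_n+V^*)^{-1}(iW^*W')(I_n+V)^{-1}<0\quad\text{a.e.}
\]
By the min-max principle, the ordered eigenvalues $h_k(t)$ of $H(t)$ are strictly
decreasing. We may take $\theta_k=\gamma+2\arctan h_k$, and these angles are
strictly decreasing too. The $k$th term of (\ref{maslov-def}) is then minus the
number of $t\in[a,b)$ with $e^{i\theta_k(t)}=-1$.
\end{proof}

\section{Proof of Theorem \ref{main-theorem}}\label{main-section}

By {\bf (A)}, the matrix $\X^*J\X$ is constant in $x$. It is integrable on
$(-\infty,0)$, so it is zero. Thus $\ell(x;\lambda)$ is Lagrangian, and likewise
$\tl(x;\lambda)$. A solution is in $L^2(\R,\C^{2n})$ exactly when it lies both
left and right, so
\begin{equation}\label{diagonal}
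\dim(\ell(x;\lambda)\cap\tl(x;\lambda))=d(\lambda)\quad\text{for every }x\in\R.
\end{equation}

{\it The function $m$}. Set
$W(x,s;\lambda):=-U(\ell(x;\lambda))U(\tl(s;\lambda))^*$. This is continuous on
the convex set $\R^2\times I$, so $\det W=e^{i\varphi}$ for a continuous real
function $\varphi$. For each fixed $\lambda$, {\bf (B2)} extends $W$ continuously
to $(x,s)\in[-\infty,+\infty]\times[0,+\infty]$. This set is homeomorphic to a
square, so $\varphi$ extends continuously to it as well. Define
\[
m(x,s;\lambda):=\frac{\varphi(x,s;\lambda)-\tau(W(x,s;\lambda))}{2\pi}.
\]
By Lemma \ref{maslov-lemma}(i), the Maslov index along any path in $\R^2\times I$,
or in one of these squares, is the increment of $m$. In particular,
\begin{equation}\label{M-def}
\mathcal{M}(\lambda):=\mas(\ell(\cdot;\lambda),\tl_+(\lambda);(-\infty,+\infty])
=m(+\infty,+\infty;\lambda)-m(-\infty,+\infty;\lambda).
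\end{equation}
By Lemma \ref{maslov-lemma}(ii), $m$ is constant along any such path on which the
intersection has constant dimension. Fix $c>\max\{c_0,c_1,c_2\}$.

\medskip
{\it The Lower Endpoint}. By {\bf (C1)} and {\bf (B2)}, the intersection is
trivial at $(-x,x;\lambda)$ for all $x\in[c,+\infty]$ and
$\lambda\in[\lambda_1,\lambda_2]$. Hence
\begin{equation}\label{lower}
m(-\infty,+\infty;\lambda_1)=m(-c,c;\lambda_1)=m(-c,c;\lambda_2)
=m(-\infty,+\infty;\lambda_2).
\end{equation}

{\it The Upper Endpoint}. By (\ref{diagonal}) and {\bf (C3)}, the intersection
has dimension $d(\lambda_j)$ at $(x,x;\lambda_j)$ for all $x\in[c,+\infty]$. Hence
\begin{equation}\label{upper}
m(+\infty,+\infty;\lambda_j)=m(c,c;\lambda_j),\quad j=1,2.
\end{equation}

{\it The Count}. For a.e. $\lambda$, we have
$J(\partial_\lambda\X)'=\B\,\partial_\lambda\X+\B_\lambda\X$. Since $\B$ is
self-adjoint, this gives $(\X^*J\partial_\lambda\X)'=\X^*\B_\lambda\X$, and the
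same holds for $\tX$. Integrating, and using {\bf (B3)} and {\bf (C2)}, we find
\[
\X^*J\partial_\lambda\X\big|_{x=c}=\int_{-\infty}^c\X^*\B_\lambda\X\,dx>0,\qquad
\tX^*J\partial_\lambda\tX\big|_{x=c}=-\int_c^{+\infty}\tX^*\B_\lambda\tX\,dx\le0.
\]
Lemma \ref{maslov-lemma}(iii) and (\ref{diagonal}) now yield
\begin{equation}\label{count}
m(c,c;\lambda_1)-m(c,c;\lambda_2)=\mathcal{N}([\lambda_1,\lambda_2)).
\end{equation}
Substituting (\ref{lower}), (\ref{upper}), and (\ref{count}) into (\ref{M-def}),
we obtain
$\mathcal{M}(\lambda_1)-\mathcal{M}(\lambda_2)=\mathcal{N}([\lambda_1,\lambda_2))$.
This is (\ref{formula}). \hfill$\square$

\begin{remark}
The argument also gives the correct formula when {\bf (C3)} is omitted. Put
$\delta(\lambda):=\mas(\ell(\cdot;\lambda),\tl(\cdot;\lambda);[c,+\infty])$.
Then (\ref{upper}) is replaced by
$m(+\infty,+\infty;\lambda_j)=m(c,c;\lambda_j)+\delta(\lambda_j)$, and so
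\[
\mathcal{N}([\lambda_1,\lambda_2))=\mathcal{M}(\lambda_1)-\mathcal{M}(\lambda_2)
-\delta(\lambda_1)+\delta(\lambda_2).
\]
Under the other hypotheses, (\ref{formula}) therefore holds if and only if
$\delta(\lambda_1)=\delta(\lambda_2)$.
\end{remark}

\section{Asymptotically Hyperbolic Systems}\label{hyperbolic-section}

Write $K=[\lambda_1,\lambda_2]$. The assumptions of Theorem
\ref{hyperbolic-theorem} are the following.

\medskip
{\bf (H1)} As $x\to\pm\infty$ outside a null set, $\B(x;\lambda)$ converges
uniformly for $\lambda\in K$ to a continuous matrix function $\B_\pm(\lambda)$.
The matrices $A_\pm(\lambda):=J^{-1}\B_\pm(\lambda)$ have no eigenvalues on the
imaginary axis.

\medskip
{\bf (H2)} For a.e. $x$, the function $\B(x;\cdot)$ is $C^1$ on $K$, with
$0\le\B_\lambda(x;\lambda)\le b(x)I_{2n}$. Here $b\in L^1_{\loc}(\R)$ is bounded
outside a compact set.
\medskip

For the three families in Sections 4--6 of \cite{Ho2020}, the coefficients
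converge, and the eigenvalues of $A_\pm$ computed there are off the imaginary
axis. In the notation of those sections, the only nonzero block of $\B_\lambda$
is the diagonal block $Q$, $I+V_{12}(\lambda I-V_{22})^{-2}V_{12}^*$, or $I$,
respectively. So {\bf (H1)} and {\bf (H2)} hold for all three.

We prove Theorem \ref{hyperbolic-theorem} by a standard Lyapunov function
argument. We work at $+\infty$; the corresponding statements at $-\infty$ follow
by reflecting $x$. Constants $C$ are independent of $\lambda\in K$. Let
$\Pi(\lambda)$ be the stable spectral projection of $A_+(\lambda)$, and define a
self-adjoint matrix $G=G(\lambda)$ by
\[
v^*Gv=4\int_0^\infty\big(|e^{-tA_+}(I_{2n}-\Pi)v|^2-|e^{tA_+}\Pi v|^2\big)\,dt.
\]
Then $G$ is continuous in $\lambda$ and negative definite on $\ran\Pi$. Moreover,
\[
v^*(GA_++A_+^*G)v=4|(I_{2n}-\Pi)v|^2+4|\Pi v|^2\ge2|v|^2.
\]
By {\bf (H1)}, there is an $L$, independent of $\lambda$, such that every
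solution of (\ref{hammy}) satisfies
\begin{equation}\label{lyapunov}
(y^*Gy)'\ge|y|^2\quad\text{a.e. on }[L,+\infty).
\end{equation}
We increase $L$, if necessary, so that $b$ is bounded on this half-line. If $y$
lies right, then $y^*Gy$ is monotone and integrable there, so it tends to $0$.
Hence $T(x):=\int_x^\infty|y|^2dt$ satisfies
\begin{equation}\label{tail}
T(x)\le C|y(x)|^2,\qquad T(x)\le T(L)e^{-(x-L)/C}\qquad(x\ge L),
\end{equation}
where the second bound follows from the first because $T'=-|y|^2$.

\medskip
{\it Condition {\bf (C1)}}. Suppose that $x_k\to+\infty$ and $\mu_k\to\lambda$ in
$K$, and that unit vectors $v_k\in\tl(x_k;\mu_k)$ converge to $v$. Let $y_k$ be
the solution with parameter $\mu_k$ and $y_k(x_k)=v_k$. By {\bf (H1)} and
Gronwall's inequality, $y_k(x_k+t)\to e^{tA_+(\lambda)}v$ for each $t\ge0$. By
(\ref{tail}) and Fatou's lemma, the limit is square integrable, so
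$v\in\ran\Pi(\lambda)$.

Taking $\mu_k=\lambda$ shows that $\tl_+(\lambda)\subset\ran\Pi(\lambda)$. The
form $(Ju,w)$ is conserved by $e^{tA_+}$, so it vanishes on $\ran\Pi$, and
$\dim\ran\Pi\le n$. Hence $\tl_+(\lambda)=\ran\Pi(\lambda)$, and
$v\in\tl_+(\lambda)$ in general. In the same way, limits of unit vectors in
$\ell(-x_k;\mu_k)$ belong to $\ell_-(\lambda)$. If {\bf (C1)} failed, compactness
would therefore produce a unit vector in $\ell_-(\lambda)\cap\tl_+(\lambda)$ for
some $\lambda\in K$, contrary to {\bf (B2)}.

\medskip
{\it Condition {\bf (C2)}}. By {\bf (H2)}, the fundamental matrix normalized at
$x=0$ is $C^1$ in $\lambda$, and its derivative solves the differentiated
equation. The frames may thus be differentiated at any $\lambda$ where
$\X(0;\cdot)$ and $\tX(0;\cdot)$ are differentiable, which is almost everywhere.
For $x\ge L$ and $\mu\in K$, integrating the $x$-derivative of the left-hand side
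gives
\[
\tX(x;\lambda)^*J\tX(x;\mu)
=-\int_x^\infty\tX(t;\lambda)^*\big(\B(t;\mu)-\B(t;\lambda)\big)\tX(t;\mu)\,dt.
\]
There is no term at infinity, since the left-hand side is integrable. The
left-hand side vanishes at $\mu=\lambda$. By (\ref{tail}) and the Cauchy-Schwarz
inequality, the right-hand side has norm at most $C|\mu-\lambda|e^{-(x-L)/C}$.
Dividing by $\mu-\lambda$ and letting $\mu\to\lambda$, we get
$|\tX^*J\partial_\lambda\tX|\le Ce^{-(x-L)/C}$, which tends to $0$. The limit at
$-\infty$ is obtained likewise. The sign condition follows from $\B_\lambda\ge0$.

\medskip
{\it Condition {\bf (C3)}}. Fix $\lambda\in K$ and put $d=d(\lambda)$. Letting
$x\to+\infty$ along a subsequence in (\ref{diagonal}) gives
$\dim(\ell_+\cap\tl_+)\ge d$.

For the reverse inequality, let $E$ be a complement of the $L^2$ solutions within
the solutions that lie left. A nonzero $y\in E$ does not lie right, so by
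(\ref{lyapunov}) the function $y^*Gy$ increases to $+\infty$. By compactness of
the unit sphere of $E$, the matrix $G$ is positive definite on
$\{y(x):y\in E\}\subset\ell(x;\lambda)$ for all large $x$. Passing to a limit
along a subsequence, we find an $(n-d)$-dimensional subspace of $\ell_+$ on which
$G\ge0$. It meets $\tl_+=\ran\Pi$ trivially, so $\dim(\ell_+\cap\tl_+)\le d$.
This proves Theorem \ref{hyperbolic-theorem}. \hfill$\square$

\section{Counterexamples}\label{example-section}

Take $n=1$, $I=\R$, $\lambda_1=-1$, and $\lambda_2=1$. Given smooth real
functions $r>0$, $g>0$, and $\beta$, let $a=r'/r$, let $R=e^{\beta J}$ be the
rotation through the angle $\beta$, and set
\[
\B(x;\lambda)=R\begin{pmatrix}\lambda(g'+2ag)&a\\ a&0\end{pmatrix}R^*-\beta'I_2.
\]
Direct substitution shows that (\ref{hammy}) has the independent solutions
\[
\X=rR\binom{1}{-\lambda g},\qquad \mathbf{Z}=r^{-1}R\binom{0}{1},
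\]
and that
\[
\X^*J\partial_\lambda\X=r^2g,\qquad \X^*\B_\lambda\X=(r^2g)',\qquad
\partial_\lambda\mathbf{Z}=0,\qquad \mathbf{Z}^*\B_\lambda\mathbf{Z}=0.
\]
In each example below, $\X$ spans the solutions that lie left, and $r^2g\to0$ as
$x\to-\infty$. The solutions that lie right are spanned by $\tX=\mathbf{Z}$ or by
$\tX=\X$. Thus {\bf (A)}, {\bf (B1)}, and {\bf (B3)} hold, and so does
{\bf (C2)} when $\tX=\mathbf{Z}$.

The line $\ell(x;\lambda)$ has polar angle $\psi=\beta-\arctan(\lambda g)$, so
$U(\ell)=e^{2i\psi}$. If $\tl_+(\lambda)$ has polar angle $\tilde\psi_+$, then
(\ref{maslov-def}) becomes
\[
\mathcal{M}(\lambda)=\Big\lfloor\frac{\psi(x;\lambda)-\tilde\psi_+}{\pi}\Big\rfloor
\,\Big|_{x=-\infty}^{x=+\infty}.
\]
Let $\beta_0$ be a smooth function equal to $0$ for $x\le0$ and to $\pi/4$ for
$x\ge1$.

\medskip
{\it Omitting {\bf (C1)}}. Take $r=e^x$, $g=1+e^{-x/2}$, and $\beta=\beta_0$.
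Then $\tX=\mathbf{Z}$, there are no eigenvalues, and $\tilde\psi_+=3\pi/4$. The
angle $\psi(-\infty;\lambda)$ is $0$ or $\pm\pi/2$, so {\bf (B2)} holds. The
difference $\psi-\tilde\psi_+$ runs from $-\pi/4$ to $-\pi/4$ for $\lambda=-1$,
and from $-5\pi/4$ to $-3\pi/4$ for $\lambda=1$. Thus {\bf (C3)} holds, but
$\mathcal{M}(-1)-\mathcal{M}(1)=0-1$, whereas $\mathcal{N}([-1,1))=0$.

\medskip
{\it Omitting {\bf (C2)}}. Take $r=\sech x$, $g=1$, and $\beta=\beta_0$. Then
$\tX=\X$, so every $\lambda$ is an eigenvalue and $\mathcal{N}([-1,1))=\infty$.
The difference $\psi-\tilde\psi_+=\beta_0-\pi/4$ runs from $-\pi/4$ to $0$ and is
independent of $\lambda$. Thus {\bf (B2)}, {\bf (C1)}, and {\bf (C3)} hold, but
$\mathcal{M}(-1)-\mathcal{M}(1)=0$. The part of {\bf (C2)} that fails is the sign
condition, since $\int_c^\infty\tX^*\B_\lambda\tX\,dx=-\sech^2c$.

\medskip
{\it Omitting {\bf (C3)}}. Take $r=g=e^x$ and $\beta=0$, so that
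\[
\B(x;\lambda)=\begin{pmatrix}3\lambda e^x&1\\ 1&0\end{pmatrix}.
\]
Then $\tX=\mathbf{Z}$, there are no eigenvalues, and $\tilde\psi_+=\pi/2$. We
have $\psi(-\infty;\lambda)=0$ and $|\psi|<\pi/2$ for finite $x$, so {\bf (B2)}
and {\bf (C1)} hold. The difference $\psi-\tilde\psi_+$ runs from $-\pi/2$ to $0$
for $\lambda=-1$, and from $-\pi/2$ to $-\pi$ for $\lambda=1$. Thus
$\mathcal{M}(-1)-\mathcal{M}(1)=1-0$, whereas $\mathcal{N}([-1,1))=0$. This
completes the proof of Theorem \ref{example-theorem}. \hfill$\square$

\end{document}
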